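# Radiation laws in $q$-thermostatistics: exact bounds and expansions uniform in $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat $n$-dimensional black-body radiation in normalized Tsallis statistics, $0<q<1$, with error estimates that are uniform in $q$. For the three-dimensional continuum of modes we prove that $-7k_BT<U_q-U_1<3k_BT$ for every $q$, temperature and volume, where $U_1$ is the ordinary Stefan–Boltzmann energy. We then find the leading corrections to the laws of i) Stefan–Boltzmann, ii) Planck and iii) Wien. They are governed by the single number $D=C/k_B+(2-q)/(1-q)$, where $C$ is the heat capacity of the radiation. The first two expansions also hold for the discrete spectrum of a rectangular box, and for general cavities when $q\ge 5n/(5n+2)$. The spectral distortion is of Compton type, with amplitude $-1/(2D)$. These results correct the known large-volume formula, and show that the microwave background data place no constraint on $q$ within this theory.

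## I. Introduction

The precision of the cosmic microwave spectrum [1] makes it a natural test of any generalization of statistical mechanics. For Tsallis' entropy [2] such a test was first made in Ref. [3], where an expansion in $1-q$ gave $|q-1|<3.6\times10^{-5}$. Nauenberg [4] objected that the expansion cannot be used for a large volume.

Martínez, Pennini, Plastino and Tessone [5] avoided the expansion. Using normalized expectation values [6] in the optimal Lagrange multiplier (OLM) form [7], they obtained an exact but implicit equation for the energy, and an exact series for the spectrum. Their numerical study reported a $q$-dependent Stefan constant, a temperature window in which the $T^4$ law fails, and large changes in the spectrum.

The closest later work is that of Chamati, Djankova and Tonchev [8]. They applied the asymptotics of Wright's function at fixed $q$ and recovered the ordinary Stefan constant as $V\to\infty$. Their correction term diverges as $q\to1$, which they read as a sign that the two limits do not commute. They did not treat the spectrum. Exact series [9] and first-order formulas in $1-q$ [10] exist for related quantum gases, and equivalence with Gibbs' ensemble in the thermodynamic limit has been argued for Rényi statistics [11,12]. We know of no earlier estimate of the radiation laws that is uniform in $q$, or that treats their $q$-corrections in a cavity with discrete modes.

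We supply such estimates here: explicit inequalities valid at all temperatures, and sharp expansions with uniform remainders. Several tools are borrowed. For $q<1$ the ensemble is that of a system coupled to a finite bath [13]. Local limit theorems for such ensembles go back to Khinchin [14], and our correction has the structure of the ensemble correction of Lebowitz, Percus and Verlet [15]. The microcanonical analogue of Eq. (4) below appears in Ref. [16].

Section II sets up the OLM equation, and Sec. III solves it. Section IV deals with the Stefan–Boltzmann law and compares with earlier results. Section V deals with the laws of Planck and Wien and with the microwave background. Conclusions follow in Sec. VI. The Appendix contains the Fourier estimates.

## II. The OLM equation

We set $k_B=1$, $\beta=1/T$, $n\ge2$ and $a=1/(1-q)>1$. The Hamiltonian is $H=\sum_j\epsilon_j\hat n_j$. The OLM density operator [5,7] is

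$$\rho\propto[1-(1-q)\beta(H-U_q)]_+^{a}\propto(E-H)_+^a,\qquad E=U_q+aT. \tag{1}$$

Expectation values are taken with the normalized weights $\rho^q\propto(E-H)_+^{a-1}$. Let $Z_1(s)$ be the Gibbs partition function at inverse temperature $s$, and define

$$F(E)=\frac{\mathrm{Tr}\,(E-H)_+^a}{\Gamma(a+1)},\qquad \int_0^\infty e^{-sE}F(E)\,dE=\frac{Z_1(s)}{s^{a+1}}. \tag{2}$$

The self-consistency condition $\langle E-H\rangle_q=aT$ becomes

$$F'(E)/F(E)=\beta. \tag{3}$$

A *solution* is any $E>0$ satisfying (3). One always exists, because $e^{-\beta E}F(E)$ is continuously differentiable and vanishes at $0$ and $\infty$. Every solution has $E\ge aT$, since $U_q\ge0$.

Removing $l$ photons from mode $j$ maps the states with $n_j\ge l$ one-to-one onto all states. The mean occupation of a mode with $x=\beta\epsilon$ is therefore

$$\nu_q(x)=\sum_{l\ge1}R(lx),\qquad R(z)=\frac{F'(E-zT)}{F'(E)}. \tag{4}$$

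Planck's value $\nu_1(x)=1/(e^x-1)$ corresponds to $R(z)=e^{-z}$.

We consider three kinds of spectrum, each with a dimensionless size $L\propto T$.

* **Continuum.** This is the model of Refs. [5,8]. The density of modes is proportional to $V\epsilon^{n-1}$, and $\ln Z_1(s)=As^{-n}$ with $A\propto V$. The function $F$ is defined by its Laplace transform (2), and (4) is the spectral series of Ref. [5]. We put $\xi=AT^n$ and $L=\xi^{1/n}$.
* **Cavity.** Here $\epsilon_j=\epsilon_*\lambda_j$ and $L=T/\epsilon_*$. The numbers $\lambda_j$ depend only on the shape, and we assume $c_1j^{1/n}\le\lambda_j\le c_2j^{1/n}$. This follows from Weyl's law when zero modes are discarded.
* **Box.** This is a rectangular cavity. Its modes include $\lambda=\pi(\sum_ik_i^2/\ell_i^2)^{1/2}$ for all positive integers $k_i$.

In each case $U_1$ and $C=dU_1/dT$ denote the Gibbs energy and heat capacity of the same spectrum. In the continuum, $U_1=n\xi T$ and $C=n(n+1)\xi$. The expansion parameter will be $1/D$, where

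$$D=C+a+1. \tag{5}$$

## III. The partition function

### A. Exact solution in the continuum

Inverting (2) term by term gives

$$F(E)=E^a\sum_{m\ge0}\frac{w^m}{m!\,\Gamma(a+1+nm)},\qquad w=AE^n.$$

Let $p_m$ be the terms of this sum, normalized to add up to one. Write $\langle\cdot\rangle$ for the corresponding average, and put $K=a+nm$, $M=\langle m\rangle$ and $N=\beta E$. Since $EF'/F=\langle K\rangle$, Eq. (3) is equivalent to

$$N=\langle K\rangle=a+nM,\qquad U_q=nMT,\qquad \xi=w/N^n. \tag{6}$$

The formula for $U_q$ is in Ref. [5]. With $w$ as a parameter, (6) gives all solutions explicitly.

The weights obey the recurrence

$$(m+1)p_{m+1}=h(K)\,p_m,\qquad h(K)=\frac{w}{(K+1)\cdots(K+n)}.$$

Let $\Pi(K)=K(K-1)\cdots(K-n+1)$ for $K\ge n-1$, and $\Pi(K)=0$ otherwise. Summing the recurrence in two ways yields

$$M=\langle h(K)\rangle,\qquad w=\langle m\,\Pi(K)\rangle. \tag{7}$$

It also gives $\langle m(m-1)\rangle=\langle m\,h(K)\rangle$. This is at most $M^2$ by Chebyshev's inequality for monotone functions, because $h$ decreases. Hence

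$$\mathrm{Var}\,K\le n^2M\le nN. \tag{8}$$

### B. An expansion uniform in $q$

**Theorem 1.** *Assume one of the following:*

1. *the continuum, with $0<q<1$;*
2. *a box, with $q_0\le q<1$ for some $q_0>0$;*
3. *any cavity, with $5n/(5n+2)\le q<1$.*

*There are constants $c$ and $D_0$, depending only on $n$, the shape and $q_0$, such that for $D\ge D_0$ every solution satisfies, for all $x>0$,*

$$\left|\nu_q-\nu_1+\frac{T^2}{2D}\frac{\partial^2\nu_1}{\partial T^2}\right|\le\frac{c\,(1+x^4)\,\nu_1}{D^2}. \tag{9}$$

*The derivative is taken at fixed $\epsilon$. In cases 1 and 3 the solution is unique for $D\ge D_0$.*

It is enough that either $C$ or $1/(1-q)$ be large, and no relation between them is required. Below, $c$, $c'$ and the constants in $O(\cdot)$ and $\asymp$ have only the dependence stated in the theorem.

For $s>0$, let $Y=sH+G$. Here $H$ has the Gibbs distribution at inverse temperature $s$, and $G$ is an independent gamma variable of shape $a+1$. The density of $Y$ is

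$$f(y)=s^ae^{-y}F(y/s)/Z_1(s). \tag{10}$$

Let $\kappa_r$ be its cumulants. Then $\kappa_1=a+1+sU_1$ and $\kappa_2=D_s$, where a subscript $s$ means evaluation at temperature $1/s$. Put $\delta=\kappa_3/(2D_s^2)$. The following lemma is proved in the Appendix.

**Lemma.** *Under the assumptions of Theorem 1, for all $s>0$:*

*(i) $D_s\asymp a+L_s^n$, and $0<\kappa_r\le cD_s$ for $r\le5$.*

*(ii) One can write $\sqrt{2\pi D_s}\,f=f_l+f_h$, with $f_l$ smooth. At $y=\kappa_1$,*

$$f_l=1+O(D_s^{-1}),\quad f_l'=-\delta+O(D_s^{-2}),\quad f_l''=-D_s^{-1}+O(D_s^{-2}),\quad f_l'''=O(D_s^{-2}).$$

*The fourth and fifth derivatives of $f_l$ are $O(D_s^{-2})$ everywhere.*

*(iii) The functions $f_h$ and $f_h'$ are $O(D_s^{-2})$ everywhere. In cases 1 and 3, $f_h''=O(D_s^{-3/2})$ for $y\ge1$. In case 1 all three bounds improve to $O(e^{-cD_s})$.*

*Proof of Theorem 1.* Take any $E\ge T$. The function $\kappa_1/s=(a+1)/s+U_1$ decreases from $\infty$ to $0$, so there is a unique $s$ with $\kappa_1=sE$. By (i),

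$$L=L_s\,sT\le L_s\kappa_1\le cD_s^{1+1/n}.$$

Hence $D\le cD_s^{n+1}$, and $D_s$ is large whenever $D$ is. Equation (10) and the Lemma now give

$$\frac{F'(E)}{F(E)}=s\left[1+\frac{f'(\kappa_1)}{f(\kappa_1)}\right]=s\,[1-\delta+O(D_s^{-2})]. \tag{11}$$

In cases 1 and 3 they also give $(\ln F)''(E)=-s^2D_s^{-1}[1+O(D_s^{-1/2})]<0$. Thus $F'/F$ is strictly decreasing on $[T,\infty)$, which proves uniqueness.

Now let $E$ be a solution. By (3) and (11), $sT=1+\delta+O(D_s^{-2})$, with $\delta=O(D_s^{-1})$. Since $s\,\partial_sD_s=2\kappa_2-\kappa_3=O(D_s)$, it follows that $D_s=D+O(1)$.

Put $g=f+f'$ and $v=sTz$. By (10), $R(z)=e^{-v}g(\kappa_1-v)/g(\kappa_1)$. Apply Taylor's formula to $f_l+f_l'$, and bound $f_h+f_h'$ by (iii). For all $v\ge0$ this gives

$$\frac{g(\kappa_1-v)}{g(\kappa_1)}=1+v\Big(\delta+\frac1D\Big)-\frac{v^2}{2D}+O\Big(\frac{1+v^4}{D^2}\Big). \tag{12}$$

Choose a constant $c'\ge1$ with $\beta E\le c'D$, which (i) allows. For $z\le c'D$,

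$$e^{-v}=e^{-z}\big[1-z\delta+O((z+z^2)/D^2)\big].$$

On multiplying by (12), the terms in $\delta$ cancel:

$$R(z)=e^{-z}\left[1+\frac{2z-z^2}{2D}+O\Big(\frac{1+z^4}{D^2}\Big)\right]. \tag{13}$$

For $z>c'D$ we have $R=0$. Equation (13) then still holds, because $z^4/D^2$ dominates the other terms.

Finally, for $z=l\epsilon/T$ one has $T^2\partial_T^2e^{-z}=(z^2-2z)e^{-z}$. Also $\sum_l(1+l^4x^4)e^{-lx}\le c(1+x^4)\nu_1(x)$. Inserting (13) into (4) gives (9). ∎

## IV. The Stefan–Boltzmann law

### A. Bounds and leading correction

**Theorem 2.** *(a) In the continuum, for all $0<q<1$, $T$ and $V$, every solution satisfies*

$$U_1\prod_{j=1}^n\Big(1+\frac jN\Big)^{-1}\le U_q<U_1+\frac{n(n-1)}2\,T. \tag{14}$$

*Consequently $|U_q-U_1|<(n+1)!\,T$, and in three dimensions*

$$-7T<U_q-U_1<3T. \tag{15}$$

*(b) Under the assumptions of Theorem 1, for $D\ge D_0$,*

$$U_q=U_1-\frac{T^2}{2D}\frac{dC}{dT}+O\Big(\frac{TL^n}{D^2}\Big). \tag{16}$$

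*In the continuum this reads*

$$U_q=U_1-\frac n2\,\frac CD\,T+O\Big(\frac{TC}{D^2}\Big). \tag{17}$$

*Proof.* The function $h$ is convex. So (7) and Jensen's inequality give

$$M\ge h(N)=\xi\prod_{j=1}^n(1+j/N)^{-1},$$

which is the lower bound in (14).

The function $\Pi$ is convex and nondecreasing. So (7), with the inequalities of Chebyshev and Jensen, gives $w\ge M\langle\Pi(K)\rangle\ge M\,\Pi(N)$. If $N\ge n-1$, then

$$U_1\ge U_q\prod_{j=1}^{n-1}\Big(1-\frac jN\Big)\ge U_q-\frac{n(n-1)}2\,\frac{U_q}N.$$

The upper bound follows because $U_q<NT$. If $N<n-1$, it follows directly from $U_q<NT$.

Since $U_q=(N-a)T<(N-1)T$, the lower bound implies

$$\frac{U_1-U_q}{T}<(N-1)\Big[\prod_{j=1}^n\Big(1+\frac jN\Big)-1\Big]<(n+1)!\,.$$

For $n=3$ the middle expression is $6+5\tau-5\tau^2-6\tau^3$, with $\tau=1/N$. Using $6\tau^3\ge2\tau-4/9$, it is at most $6+9/20+4/9<7$.

For (b), multiply (9) by $\epsilon$ and sum or integrate over the modes. The sum of $x(1+x^4)\nu_1(x)$ over the modes is $O(L^n)$. In the continuum, $T\,dC/dT=nC$. ∎

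The lower bound in (14) is attained as $\xi\to0$. In that limit the upper bound keeps $N$ bounded, so $w\to0$ and $N\to a$. Then (7) gives

$$U_q/U_1\to\prod_{j=1}^n[1+j(1-q)]^{-1},$$

which is the factor $\chi_q$ of Ref. [5]. A $q$-dependent Stefan constant therefore occurs only when $U_1$ is at most of order $T$.

Multiple solutions are known in other normalized $q$-ensembles [17]. They occur here too, so the uniqueness statement of Theorem 1 does need a condition on $D$.

**Proposition.** *In the continuum with $n=3$ and $0<q\le1/9$, Eq. (3) has at least three solutions on some interval of temperatures.*

*Proof.* By (6), $d\ln\xi/d\ln w=1-\mathrm{Var}\,K/N$. Also $\xi\to0$ as $w\to0$. As $w\to\infty$, $M\to\infty$, and then $\xi\to\infty$ by (14). It therefore suffices to find a $w$ with $\mathrm{Var}\,K>N$.

Choose $w$ so that $M=1/3$, and put $\mu=\langle m(m-1)\rangle$. Then $N=a+1\le17/8$ and $\mathrm{Var}\,K=2+9\mu$, so we need $\mu>1/72$. Suppose instead that $\mu\le1/72$. Then $p_1\ge M-\mu\ge23/72$ and $p_0\le49/72$. Moreover,

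$$\frac{p_0p_2}{p_1^2}=\frac12\prod_{j=1}^3\frac{a+j}{a+j+3}\ge\frac2{35}.$$

Hence $\mu\ge2p_2\ge\frac{2116}{1715}\cdot\frac1{72}>\frac1{72}$, a contradiction. ∎

### B. Relation to earlier non-extensive results

Table I collects the statements for the three-dimensional continuum.

**Table I.** The OLM energy for $n=3$, with $a=1/(1-q)$.

| Source | Result | Range |
|---|---|---|
| Ref. [5] | $U_q=\sigma_qVT^4$, with $\sigma_q$ depending on $q$ | numerical, $T>1$ K, $V=1\ \mathrm{m}^3$ |
| Ref. [8] | $U_q-U_1\simeq-(5a+3)T/6$ | fixed $q$, $V\to\infty$ |
| Eq. (15) | $-7T<U_q-U_1<3T$ | all $q$, $T$, $V$ |
| Eq. (17) | $U_q-U_1=-\tfrac32TC/D+O(TC/D^2)$ | large $D$, uniformly in $q$ |

For $V=1\ \mathrm{m}^3$, the ratio $U_1/T$ is about $5.5\times10^4$ at $0.1$ K and $5.5\times10^7$ at $1$ K. By (15), $U_q$ differs from $U_1$ at these temperatures by less than $2\times10^{-4}$ and $2\times10^{-7}$ in relative terms. The $q$-dependent high-temperature constant of Ref. [5], and its regime $U_q\propto T$ between $10^{-2}$ and $1$ K, are therefore not properties of the exact equation. Truncating the series at $m=m_0$ would force $U_q\le nm_0T$ and imitate such a regime, but we cannot tell whether this is what happened.

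The second row of Table I combines Eq. (26) of Ref. [8] with the further term stated below that equation. Its leading order, $U_q\sim U_1$, is right. Its correction violates (15) for $q\ge0.9$. By (17), the true correction at fixed $q$ tends to $-nT/2$, whatever the value of $q$.

Theorem 2 also settles the question of the two limits. The ratio $U_q/U_1$ tends to one as $V\to\infty$, uniformly in $q$, so the limits commute for the energy density. Only the bounded term in (17) depends on their order. It passes from $0$ to $-nT/2$ as $(1-q)C$ goes from small to large values.

## V. The laws of Planck and Wien

### A. Planck's law

Let $\mathcal Y(x)=x^{-2}(x^4\nu_1')'$ be the standard Compton distortion. Since $T^2\partial_T^2\nu_1=x^2\nu_1''+2x\nu_1'$, Theorem 1 gives, at fixed $x$,

$$\nu_q(x)=\nu_1\big(x(1+1/D)\big)+y_C\,\mathcal Y(x)+O(D^{-2}),\qquad y_C=-\frac1{2D}. \tag{18}$$

To this order the spectrum is a Planck spectrum at temperature $T(1-1/D)$ with a negative Compton distortion. A mixture of black bodies gives a positive distortion [18], so it cannot reproduce this effect.

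In the continuum there is also a bound with explicit constants and no restriction on $D$.

**Theorem 3.** *In the continuum, for all $0<q<1$, $T$, $V$ and $x>0$, every solution satisfies*

$$|\nu_q(x)-\nu_1(x)|\le\frac{1+e^{-1}+nx/12}{N},\qquad N=a+\frac{U_q}{T}. \tag{19}$$

*Proof.* The series for $F$ gives $R(z)=\langle(K/N)(1-z/N)_+^{K-1}\rangle$. For fixed $K>1$, put

$$d(v)=(1-v)_+^{K-1}-e^{-Kv}.$$

Then $d(0)=d(\infty)=0$ and $\int_0^\infty d\,dv=0$.

On $(0,1)$, the sign of $d'$ is that of $\ln\frac K{K-1}-Kv-(K-2)\ln(1-v)$. This function is positive at $0$, and it is either convex or concave. For $v>1$ we have $d'>0$. So $d$ rises, falls and rises again, and its total variation is $2(\max d-\min d)$.

For the maximum, $d\le e^{-(K-1)v}-e^{-Kv}\le1/K$. For the minimum,

$$-d\le e^{-Kv}-(1-v)_+^K\le\frac1{eK}.$$

Indeed, the middle expression equals $ve^{-Kv}$ at its stationary points in $(0,1)$, and it is at most $e^{-K}$ for $v\ge1$.

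Euler's summation formula bounds $|\sum_{l\ge1}d(lx/N)|$ by half the total variation, hence by $(1+e^{-1})/K$. With $B(u)=u/(e^u-1)$, this shows that

$$\big|\nu_q(x)-x^{-1}\langle B(Kx/N)\rangle\big|\le(1+e^{-1})/N.$$

Now $B''(2u)=(u\coth u-1)/(2\sinh^2u)$ lies between $0$ and $1/6$. Since $\langle K\rangle=N$, Taylor's formula and (8) give

$$0\le\langle B(Kx/N)\rangle-B(x)\le\frac{nx^2}{12N}.$$

As $B(x)/x=\nu_1(x)$, Eq. (19) follows. ∎

For example, take $T=0.1$ K and $V=1\ \mathrm{m}^3$, the parameters of the spectra plotted in Ref. [5]. Equations (15) and (19) show that the spectrum at Planck's maximum changes by less than $0.1\%$, for every $q$.

### B. Wien's law

Let $b>0$ solve $b=n(1-e^{-b})$, so that Planck's spectrum peaks at $x=b$.

**Theorem 4.** *In the continuum, as $D\to\infty$ and uniformly in $q$, every maximum point $x^*=\hbar\omega^*/T$ of the spectrum $x^n\nu_q(x)$ satisfies*

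$$x^*=b\Big[1-\frac{\gamma_n}D+O(D^{-2})\Big],\qquad \gamma_n=2n-1-\frac b2-\frac b{2(1+b-n)}. \tag{20}$$

*For $n=3$, $b\approx2.821$ and $\gamma_3\approx1.87$.*

*Proof.* Put $\theta=x\,d/dx$, $P=x^n\nu_1$ and $P_1=-\tfrac12(\theta-n)(\theta-n+1)P$. By (9),

$$x^n\nu_q=P+P_1/D+O(D^{-2})$$

uniformly in $x$. Since $b$ is the unique maximum of $P$, it follows that $x^*\to b$.

To locate $x^*$ we need more control of the remainder. By part (iii) of the Lemma, $f_h+f_h'$ contributes $O(e^{-cD}e^{-z/2})$ to $R(z)$. The part of $R$ coming from $f_l+f_l'$ is smooth, and the Taylor formula behind (12) applies to its derivative as well. For large $D$, its remainder in (13) and the derivative of that remainder are therefore both $O(D^{-2}e^{-z/2})$. Summing over $l$, we find near $b$

$$x^n\nu_q=P+P_1/D+r+O(e^{-cD}),\qquad |r|+|r'|=O(D^{-2}).$$

Let $x_0$ be the maximum of $P+P_1/D$ near $b$. It is nondegenerate. Comparing the values of the spectrum at $x^*$ and $x_0$ gives

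$$|x^*-x_0|^2\le c'D^{-2}|x^*-x_0|+c'e^{-cD},$$

so $x^*=x_0+O(D^{-2})$. Since $\theta P(b)=0$,

$$\ln\frac{x_0}b=\frac1{2D}\left[\frac{\theta^3P}{\theta^2P}(b)+1-2n\right]+O(D^{-2}).$$

Finally, $\theta\ln P=n-Q$, where $Q=x/(1-e^{-x})$ obeys $\theta Q=Q(1+x-Q)$ and $Q(b)=n$. At $x=b$ this gives

$$\frac{\theta^3P}{\theta^2P}=\frac{\theta^2Q}{\theta Q}=1+b-2n+\frac b{1+b-n},$$

and (20) follows. ∎

### C. The microwave background

The FIRAS spectrum agrees with Planck's law to about 50 parts per million of its peak, and it gives $|y_C|<1.5\times10^{-5}$ [1]. If $C$ were omitted from $D$, Eq. (18) would turn this into $1-q\lesssim3\times10^{-5}$, which is the size of the bound in Ref. [3].

However, at $2.725$ K one has $C\approx4.4\times10^9$ per cubic metre. For $V\ge1\ \mathrm{m}^3$, Eq. (18) gives $|y_C|\lesssim1.1\times10^{-10}$ for every $q$.

The explicit bounds lead to the same conclusion with no unspecified constant. For $V\ge1\ \mathrm{m}^3$, Eq. (15) gives $N>1.1\times10^9$. The FIRAS band lies within $x\le12$. There, by (19), the spectrum $x^3\nu_q$ differs from Planck's by less than $5\times10^{-6}$ of the peak, for all $0<q<1$.

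Thus the FIRAS residuals neither support nor exclude any $q\in(0,1)$ in the OLM ensemble. This does not affect models that postulate a deformed one-particle distribution, such as Ref. [19]. It does show that, for photons, a distortion that persists at large volume cannot be derived from this ensemble.

## VI. Conclusions

For $0<q<1$, the OLM radiation laws differ from the ordinary ones by terms of order $1/D$, where $D=C+(2-q)/(1-q)$. We have found these terms for the energy, the spectrum and the peak frequency, with remainders uniform in $q$. In three dimensions the continuum energy never differs from its Stefan–Boltzmann value by as much as $7k_BT$.

The results for the energy and the occupation numbers extend to discrete spectra. We have not covered general cavities with $q<5n/(5n+2)$, and the constants for a box are not uniform as $q\to0$. The exact boundary of the region with several solutions also remains open.

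## Appendix: Proof of the Lemma

We drop the subscript $s$ and write $x_j=s\epsilon_j=\lambda_j/L$. The characteristic function of $Y$ is

$$\phi(t)=(1-it)^{-a-1}\phi_H(t),\qquad \phi_H(t)=Z_1(s-ist)/Z_1(s).$$

The variable $Y$ is infinitely divisible with positive jumps. Hence $\kappa_r>0$ and $|(\ln\phi)^{(r)}(t)|\le\kappa_r$.

### 1. Cumulants and low frequencies

The gamma variable contributes $(r-1)!\,(a+1)$ to $\kappa_r$. The continuum contributes $n(n+1)\cdots(n+r-1)\xi$.

A discrete mode contributes $x_j^r\sum_ll^{r-1}e^{-lx_j}\le ce^{-x_j/2}$, and these terms add up to $O(L^n)$. At least $\lfloor(L/c_2)^n\rfloor$ modes have $x_j\le1$, and each of them contributes at least $0.9$ to $\kappa_2$. This proves (i).

For a discrete spectrum,

$$|\phi_H(t)|^2=\prod_j\left[1+\frac{\sin^2(tx_j/2)}{\sinh^2(x_j/2)}\right]^{-1}. \tag{A1}$$

Each mode with $x_j\le\min(1,1/|t|)$ gives a factor at most $(1+t^2/2)^{-1}$. In the continuum, $|\phi_H|\le\exp\{-\xi[1-(1+t^2)^{-n/2}]\}$. Together with the gamma factor, these bounds give in all cases

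$$|\phi(t)|\le e^{-cDt^2}\qquad(|t|\le1).$$

Define $f_l$ as $\sqrt{2\pi D}$ times the inverse Fourier transform of $\phi$ restricted to $|t|\le1$. On that interval write $\psi=e^{-it\kappa_1}\phi=e^{-\alpha-i\vartheta}$. Then

$$\alpha=\tfrac12Dt^2+O(Dt^4),\qquad \alpha\ge cDt^2,\qquad \vartheta=\tfrac16\kappa_3t^3+O(D|t|^5).$$

Consequently

$$\mathrm{Re}\,\psi=e^{-Dt^2/2}+O\big((Dt^4+D^2t^6)e^{-cDt^2}\big),$$

$$\mathrm{Im}\,\psi=-\tfrac16\kappa_3t^3e^{-Dt^2/2}+O\big((D|t|^5+D^2|t|^7+D^3|t|^9)e^{-cDt^2}\big).$$

Insert these into

$$f_l^{(k)}(\kappa_1)=\sqrt{\frac D{2\pi}}\int_{-1}^1(-it)^k\psi(t)\,dt.$$

Even $k$ involve only $\mathrm{Re}\,\psi$, and odd $k$ only $\mathrm{Im}\,\psi$. The Gaussian integrals give the four values in (ii). Taking absolute values gives $\sup_y|f_l^{(k)}|=O(D^{-k/2})$, which covers $k=4,5$.

### 2. High frequencies: the continuum

Write $\phi=\phi_0+\phi_1$, with $\phi_0=e^{-\xi}(1-it)^{-a-1}$. For $|t|\ge1$, the number $u=\xi|1-it|^{-n}$ is at most $\min(\xi/2,\xi/t^2)$. Hence

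$$|\phi_1|\le(1+t^2)^{-(a+1)/2}e^{-\xi}ue^u\le2^{-(a-1)/2}\,\xi e^{-\xi/2}\,t^{-4}.$$

So $\int_{|t|\ge1}t^2|\phi_1|\,dt=O(e^{-cD})$. If $a\ge3$, the same estimate holds for $\phi_0$.

If $a<3$, the high-frequency part of $\phi_0$ is the transform of $e^{-\xi}$ times the difference between a gamma density and its low-frequency part. This difference and its first derivative are bounded everywhere. Its second derivative is bounded for $y\ge1$. Since $e^{-\xi}=O(e^{-cD})$ for $a<3$, this proves (iii) in case 1.

### 3. High frequencies: cavities

For $|t|\ge1$, at least $\lfloor(L/c_2|t|)^n\rfloor$ modes have $x_j\le1/|t|$. By (A1),

$$|\phi_H(t)|\le c\exp[-c'(L/|t|)^n]. \tag{A2}$$

In case 3 we have $a\ge a_n=1+5n/2$, so the gamma factor is at most $2^{-(a-a_n)/2}|t|^{-a_n-1}$. For $k=1,2$, the substitution $t=Lu$ gives

$$\int_{|t|\ge1}|t|^k|\phi|\,dt\le c\,2^{-a/2}(1+L)^{k-a_n}\le c'D^{-(a_n-k)/n}.$$

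The last step uses $D\le ca(1+L)^n$. The bound is $O(D^{-5/2})$ for $k=1$ and $O(D^{-2})$ for $k=2$. This proves (iii) in case 3.

### 4. High frequencies: boxes

We claim that, for each fixed integer $J\ge1$ and all large $L$,

$$|\phi_H(t)|\le e^{-cL}\qquad(1\le t\le L^J). \tag{A3}$$

For $t\le L^{1/2}$ this follows from (A2). For larger $t$, use only the modes with $k_2=\lceil L\rceil$, $k_3=\dots=k_n=1$, and variable $k_1=k$. They have

$$x(k)=\alpha_0\,\chi(k/\Lambda),\qquad \chi(u)=\sqrt{1+u^2},\qquad \alpha_0\asymp1,\qquad \Lambda\asymp L.$$

Put $p=2J$. Since $\chi$ is not a polynomial, $\chi^{(p)}$ has no zero on some compact interval $I\subset(0,\infty)$.

Choose the integer step $\Delta=\lfloor\eta\Lambda t^{-1/p}\rfloor$, with $\eta>0$ small and fixed. For $L^{1/2}\le t\le L^J$ we have $\Delta\to\infty$ and $\Delta/\Lambda\to0$ as $L\to\infty$. Let $k/\Lambda$ lie in the left half of $I$. By the mean value theorem, the $p$-th finite difference of $tx(k)$ with step $\Delta$ equals

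$$t\alpha_0(\Delta/\Lambda)^p\chi^{(p)}(u)$$

for some $u\in I$. For small $\eta$, its modulus lies between a positive constant $c$ and $\pi$.

Hence at least one of the phases $tx(k+i\Delta)$, $0\le i\le p$, is at distance at least $2^{-p}c$ from $2\pi\mathbb Z$. There are at least $c'L$ admissible values of $k$, and each mode is used at most $p+1$ times. So a number of distinct modes proportional to $L$ give factors in (A1) that are bounded away from one. This proves (A3).

Now let $a_0=1/(1-q_0)>1$, and choose $J$ with $J(a_0-1)\ge5n/2$. The gamma factor is at most $2^{-(a-a_0)/2}|t|^{-a_0-1}$. Use (A3) for $|t|\le L^J$. Use $|\phi_H|\le1$ beyond that point, and also when $L$ is bounded. Then

$$\int_{|t|\ge1}|t\,\phi|\,dt\le c\,2^{-a/2}(1+L)^{-5n/2}=O(D^{-5/2}).$$

This proves (iii) in case 2. ∎
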